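\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\title[Accuracy of the Kronecker Covariance MLE]{The Sharp Sample Size Threshold for\\ Accuracy of the Kronecker Covariance MLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

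\begin{document}

\begin{abstract}
The matrix normal model describes $m_1\times m_2$ data matrices by one covariance matrix for the rows and one for the columns. The sample sizes $n$ at which its maximum likelihood estimator (MLE) exists, or exists uniquely, are known exactly. An estimator that exists may however be far from the truth, and the available error bounds require $n$ to exceed the uniqueness threshold by a large unspecified factor. We remove this factor. Our main result shows that, for any $\eps>0$, a sample of size $n\ge(1+\eps)(m_1/m_2+m_2/m_1)$ suffices for the MLE to estimate both covariance matrices at the optimal rate in relative operator norm. Conversely, if $n\le(1+o(1))(m_1/m_2+m_2/m_1)$, then the error of every maximizer diverges as the matrices grow. When $m_1$ and $m_2$ are within a factor of two, three observations thus determine the covariance matrix up to an absolute constant factor, while for two observations the MLE diverges even in the case where it is unique. The proof compares penalized estimators for data sets that differ in a single row.
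\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The matrix normal likelihood}

Let $Y_1,\dots,Y_n$ be independent centered Gaussian $m_1\times m_2$ matrices whose vectorizations have covariance matrix $\Sigma=\Sigma_2\otimes\Sigma_1$. The positive definite matrices $\Sigma_1$ and $\Sigma_2$ account for dependence between rows and between columns, respectively. This is the matrix normal model \cite{dawid,dutilleul}. In terms of $\Psi_i=\Sigma_i^{-1}$, twice its log-likelihood is, up to a constant,
\[
 \ell(\Psi_1,\Psi_2)=nm_2\log\det\Psi_1+nm_1\log\det\Psi_2-\sum_{s=1}^n\tr(\Psi_1Y_s\Psi_2Y_s^T).
\]
A maximizer gives a \emph{Kronecker MLE} $\hat\Sigma=\hat\Sigma_2\otimes\hat\Sigma_1$. The factors are determined only up to reciprocal scalars. When comparing them to the truth we scale them so that $\det\hat\Sigma_2=\det\Sigma_2$. The model has about $(m_1^2+m_2^2)/2$ parameters, and the sample contains $nm_1m_2$ numbers. Our results are governed by the ratio
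\[
 \rho=\frac{nm_1m_2}{m_1^2+m_2^2}=\frac{n}{m_1/m_2+m_2/m_1}.
\]

\subsection{Existence versus accuracy}

Much of the appeal of the model is that the MLE can be computed from a handful of large matrices. To use it for whitening, or to attach standard errors to contrasts, one needs more than its existence. The estimated variance of each linear function of the data should be comparable to the true variance. This is measured by the Thompson distance
\[
 d(A,B)=\bigl\|\log(B^{-1/2}AB^{-1/2})\bigr\|,
\]
where $\|\cdot\|$ is the operator norm. Indeed, $d(A,B)\le R$ says that $e^{-R}B\preceq A\preceq e^RB$.

\begin{definition}\label{def:bounded}
Consider a sequence of triples $(n,m_1,m_2)$ with $m_1\ge m_2$ and $m_1\to\infty$. The MLE has \emph{bounded error} if there is an $R$ such that, with probability tending to one, it exists uniquely and $d(\hat\Sigma,\Sigma)\le R$. It \emph{diverges} if, for every $R$, the probability that some MLE satisfies $d(\hat\Sigma,\Sigma)\le R$ tends to zero.
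\end{definition}

By equivariance, these properties do not depend on the true covariance matrices.

\subsection{Sample size thresholds in earlier work}

Soloveychik and Trushin \cite{st} showed that the MLE exists uniquely almost surely when $\rho>1$. Drton, Kuriki and Hoff \cite{dkh} found the exact thresholds for boundedness of the likelihood, existence and uniqueness when $2m_2\ge m_1\ge m_2$. In that range their uniqueness threshold is $2$ if $m_1=m_2+1$ and $3$ otherwise. Building on the link to invariant theory found in \cite{akrs}, Derksen and Makam treated all dimensions; see \cite{dmw} for tensors.

\begin{proposition}[Derksen and Makam \cite{dm}]\label{prop:dm}
Let $g=\gcd(m_1,m_2)$. If $\rho>1$, then the MLE exists uniquely a.s. If $m_1^2+m_2^2-nm_1m_2\in\{0,g^2\}$, then an MLE exists a.s., and it is a.s.\ unique if and only if $g=1$. In all other cases the likelihood is unbounded.
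\end{proposition}

These algebraic results do not locate the estimator. For $m_1\ge m_2$, Franks, Oliveira, Ramachandran and Walter \cite{forw} proved nearly optimal bounds on $d(\hat\Sigma_i,\Sigma_i)$ under the condition $n\ge C(m_1/m_2)\max\{\log m_1,\log^2m_2\}$, using the analysis of operator scaling in \cite{klr}. He and Cheng \cite{hc} recently removed the logarithms, as part of a result for tensors. They obtain $d(\hat\Sigma,\Sigma)\le C\sqrt{m_1/(nm_2)}$ when $n\ge Cm_1/m_2$ for a sufficiently large absolute constant $C$. To our knowledge this is the strongest guarantee available. Both arguments are perturbative. They need $\rho$ to be large, so that the estimator stays in a small neighborhood of the truth. In particular, they do not apply at the sample sizes identified in \cite{dkh}.

\subsection{Results of this paper}

We show that the transition from divergence to optimal accuracy takes place exactly at $\rho=1$.

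\begin{theorem}\label{thm:main}
Let $m_1\ge m_2$.

\textup{(i)} For every $\eps>0$ there are constants $C,c>0$, depending only on $\eps$, with the following property. If
\[
 n\ \ge\ (1+\eps)\Bigl(\frac{m_1}{m_2}+\frac{m_2}{m_1}\Bigr)
\]
and $0\le t\le c\,nm_2$, then with probability at least $1-Ce^{-t}$ the unique MLE satisfies
\[
 d(\hat\Sigma_1,\Sigma_1)\le C\sqrt{\frac{m_1+t}{nm_2}},\qquad
 d(\hat\Sigma_2,\Sigma_2)\le C\sqrt{\frac{m_2+t}{nm_1}}.
\]

\textup{(ii)} Along every sequence with $m_1\to\infty$ and $\limsup\rho\le1$, the MLE diverges.
\end{theorem}

No estimator improves on the rates in (i), even if the other factor is known \cite[Section 8]{hc}. For $\rho$ above a large constant, these rates can be read off from the proof in \cite{hc}. The new content of (i) is that they hold for every $\rho\ge1+\eps$. The two parts together give a necessary and sufficient condition.

\begin{corollary}\label{cor:iff}
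The MLE has bounded error if and only if $\liminf\rho>1$. If $m_1/m_2\to r\in[1,\infty)$ and $n$ is fixed, then it has bounded error when $n\ge\lfloor r+1/r\rfloor+1$, and it diverges otherwise.
\end{corollary}

In the setting of the main theorem of \cite{dkh}, the threshold for accuracy is always three.

\begin{corollary}\label{cor:three}
There are absolute constants $C,c>0$ such that, whenever $2m_2\ge m_1\ge m_2$ and $n\ge3$, we have $d(\hat\Sigma,\Sigma)\le C/\sqrt n$ with probability at least $1-Ce^{-cm_1}$. If $n\le2$, then the MLE diverges along every sequence with $m_1\to\infty$.
\end{corollary}

\begin{example}
Take $m_1=m_2+1$. With $n=2$ the MLE exists uniquely a.s., and \cite{dkh} gives it in closed form. Nevertheless it diverges. With one more observation, $C^{-1}\Sigma\preceq\hat\Sigma\preceq C\Sigma$ holds with high probability, for a constant $C$ that does not depend on the dimensions.
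\end{example}

The main difficulty is part (i) with $n$ fixed. We add a ridge penalty, decrease it to zero, and show that the norm of the penalized precision matrices never reaches a large constant $M$. Suppose a diagonal entry of $\Psi_1$ is of order $M$. We prove that the corresponding row of the data must then lie close to one of a few subspaces of proportional codimension, which are determined by the other rows. This event is so unlikely that a union bound over all directions is affordable. The condition $\rho>1$ enters through the smallest singular value of the map $X\mapsto\sum_sB_sXY_s$, for coefficient matrices $B_s$ of fixed size. The same map yields part (ii).

Section~\ref{sec:prelim} collects facts on convexity and introduces the penalized likelihood. Section~\ref{sec:expansion} gives an expansion property of the data. Section~\ref{sec:large} handles large $n$ by the method of \cite{hc}. Sections~\ref{sec:penalized} and~\ref{sec:fixed} treat fixed $n$, and Section~\ref{sec:below} proves divergence. After a short conclusion, the appendix supplies the proofs of four lemmas and assembles the results stated above.

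\section{Preliminaries}\label{sec:prelim}

From now on we write $p=m_1$, $q=m_2$ and $Y=(Y_1,\dots,Y_n)$. The Frobenius norm of a matrix, or of a linear map between Euclidean spaces, is $\|\cdot\|_F$. In Sections~\ref{sec:expansion}--\ref{sec:fixed} we fix $\eps\in(0,1]$ and assume
\begin{equation}\label{eq:above}
 npq\ge(1+\eps)(p^2+q^2),
\end{equation}
without assuming $p\ge q$ unless we say so. Constants $C,c>0$ may change from line to line. They depend on $\eps$, on any subscripts they carry, and in Sections~\ref{sec:penalized} and~\ref{sec:fixed} also on $n$.

\subsection{Invariance and geodesic convexity}

The MLE is equivariant under $Y_s\mapsto AY_sB^T$ for invertible $A,B$, and $d$ is invariant under congruence. We therefore take $\Sigma_1$ and $\Sigma_2$ to be identity matrices, so that $Y$ has i.i.d.\ standard normal entries. We minimize $F_Y=-\ell/(npq)$.

Any two pairs $(\Psi_1,\Psi_2)$ and $(\Psi_1',\Psi_2')$ are joined by a geodesic
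\begin{equation}\label{eq:geodesic}
 t\mapsto\bigl(G_1^Te^{ta}G_1,\ G_2^Te^{-tb}G_2\bigr),\qquad 0\le t\le1,
\end{equation}
where $G_i^TG_i=\Psi_i$, and $a=\diag(a_i)$ and $b=\diag(b_j)$ are real. Define the scaled data and their weights by
\begin{equation}\label{eq:weights}
 Z_s=G_1Y_sG_2^T,\qquad w_{ij}=\frac1{npq}\sum_s(Z_s)_{ij}^2.
\end{equation}
Along \eqref{eq:geodesic}, $F_Y$ equals $\sum_{i,j}w_{ij}e^{t(a_i-b_j)}$ plus an affine function of $t$ that does not involve $Y$. It is therefore convex, and every critical point is a global minimum \cite{wiesel}.

\subsection{Penalized likelihood}

For $\lambda>0$ let
\[
 F_Y^\lambda(\Psi_1,\Psi_2)=F_Y(\Psi_1,\Psi_2)+\lambda\Bigl(\frac{\tr\Psi_1}p+\frac{\tr\Psi_2}q\Bigr).
\]

\begin{lemma}\label{lem:penalized}
The function $F_Y^\lambda$ has a unique minimizer $(\Psi_1(Y,\lambda),\Psi_2(Y,\lambda))$, which is continuous in $(Y,\lambda)$. It satisfies
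\begin{equation}\label{eq:score}
 \Psi_1^{-1}=\lambda I+\frac1{nq}\sum_sY_s\Psi_2Y_s^T,\qquad
 \Psi_2^{-1}=\lambda I+\frac1{np}\sum_sY_s^T\Psi_1Y_s,
\end{equation}
as well as $\|\Psi_i\|\le1/\lambda$ and
\begin{equation}\label{eq:trace}
 \tr\Psi_1/p=\tr\Psi_2/q.
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda x-\log x\to\infty$ as $x\to0$ or $x\to\infty$, the sublevel sets are compact, locally uniformly in $(Y,\lambda)$. The penalty is strictly convex along nonconstant geodesics. This gives existence, uniqueness and continuity. The equations \eqref{eq:score} state that the gradient vanishes, and they imply the norm bound. Multiplying them by $\Psi_1$ and $\Psi_2$, respectively, and taking traces gives \eqref{eq:trace}.
\end{proof}

For $\lambda=0$, the equations \eqref{eq:score} are the likelihood equations. For $\lambda>0$ they are an instance of the matrix Dyson equation studied in \cite{hrs}.

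\subsection{Gaussian estimates}

We use the following standard facts; see, e.g., \cite{vershynin}. An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $Lt$ with probability at most $2e^{-t^2/2}$. The singular values of an $N\times m$ standard Gaussian matrix, $N\ge m$, lie within $\sqrt m+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$. The unit sphere of $\R^m$ contains a set $\mathcal N$ of at most $9^m$ points such that $\|A\|\le2\max_{u\in\mathcal N}|u^TAu|$ for all symmetric $A$. Finally, the Chernoff bound for a standard Gaussian vector $g\in\R^N$ gives
\begin{equation}\label{eq:smallball}
 \Pr(\|g\|\le\zeta\sqrt N)\le(2\zeta)^N,\qquad\zeta>0.
\end{equation}

\section{Expansion of the data matrices}\label{sec:expansion}

Let $\delta=\eps/2$. Call $(x,y)\in(0,1]^2$ \emph{admissible} if $1-x\le(1+\delta)y$ and $1-y\le(1+\delta)x$. Increasing $x$ or $y$ preserves admissibility. Write $P_U$ for the orthogonal projection onto a subspace $U$. Given $\theta>0$, let $\cG$ be the set of all $Y$ such that
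\begin{equation}\label{eq:G1}
 \sum_sY_sY_s^T\preceq9nq\,I,\qquad\sum_sY_s^TY_s\preceq9np\,I,
\end{equation}
and
\begin{equation}\label{eq:G2}
 \frac1{npq}\sum_s\|P_UY_sP_V\|_F^2\ge\theta^2xy
\end{equation}
for all $U\subseteq\R^p$ and $V\subseteq\R^q$ for which $(x,y)=(\dim U/p,\dim V/q)$ is admissible. The set $\cG$ is invariant under orthogonal transformations of rows and of columns. Taking $\dim U=1$ and $V=\R^q$ shows that $\sum_sY_sY_s^T\succeq\theta^2nq\,I$ on $\cG$.

\begin{lemma}\label{lem:G}
There is a $\theta=\theta(\eps)>0$ for which $\Pr(Y\notin\cG)\le Ce^{-cn\min(p,q)}$.
\end{lemma}

We fix this $\theta$. The next lemma converts \eqref{eq:G2} into a bound on the curvature of the likelihood. Cheeger inequalities were used for this purpose in \cite{fm,forw}. We write
\[
 |(a,b)|^2=\frac1p\sum_ia_i^2+\frac1q\sum_jb_j^2.
\]

\begin{lemma}\label{lem:poincare}
Let $Y\in\cG$ and $\|G_i\|,\|G_i^{-1}\|\le R$ for $i=1,2$. Then the weights \eqref{eq:weights} satisfy, for all $a\in\R^p$ and $b\in\R^q$,
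\[
 c_R\min_{\mu\in\R}|(a-\mu,b-\mu)|^2\le\sum_{i,j}w_{ij}(a_i-b_j)^2\le C_R|(a,b)|^2.
\]
\end{lemma}

Both lemmas are proved in the appendix.

\section{Large samples}\label{sec:large}

This section follows He and Cheng \cite{hc}, who apply Gaussian concentration to a constrained MLE. We constrain only the smaller factor and obtain curvature from Lemma~\ref{lem:poincare}. As a result $n$, rather than $\rho$, has to be large.

\begin{proposition}\label{prop:large}
There is an $n_0=n_0(\eps)$ such that Theorem~\ref{thm:main}(i) holds for $n\ge n_0$.
\end{proposition}

\begin{proof}
Let $p\ge q$. For $Y\in\cG$, minimize $F_Y$ subject to $\det\Psi_2=1$ and $e^{-1}I\preceq\Psi_2\preceq eI$. For given $\Psi_2$ the optimal $\Psi_1$ is determined by
\begin{equation}\label{eq:profile}
 \Psi_1^{-1}=\frac1{nq}\sum_sY_s\Psi_2Y_s^T,
\end{equation}
and this matrix has its spectrum in $[\theta^2/e,9e]$. Hence a minimizer exists.

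Take $Y,Y'\in\cG$ and join minimizers $\Psi,\Psi'$ for them by the geodesic \eqref{eq:geodesic}. The quadratic forms of the matrices in \eqref{eq:geodesic}, and of their inverses, are convex in $t$. So the spectral bounds persist along the geodesic, which is feasible. Let $\phi(t)$ and $\tilde\phi(t)$ be the values of $F_Y$ and $F_{Y'}$ along it, and put $\Delta=|(a,b)|$. Since $\sum_jb_j=0$, we have $|(a-\mu,b-\mu)|^2\ge\Delta^2/2$ for all $\mu$. Lemma~\ref{lem:poincare} thus gives $\phi''\ge c\Delta^2$. Optimality gives $\phi'(0)\ge0\ge\tilde\phi'(1)$. Let $\tilde Z$ and $\tilde Z'$ be the data $Y$ and $Y'$ scaled by $e^{a/2}G_1$ and $e^{-b/2}G_2$. Then
\[
 c\Delta^2\le\phi'(1)-\tilde\phi'(1)
 =\frac1{npq}\sum_{s,i,j}(a_i-b_j)(\tilde Z_s+\tilde Z_s')_{ij}(\tilde Z_s-\tilde Z_s')_{ij}
 \le\frac{C\Delta\|Y-Y'\|_F}{\sqrt{npq}},
\]
by Cauchy--Schwarz and the upper bound in Lemma~\ref{lem:poincare}. The minimizer is therefore unique, and
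\[
 \|\Psi_2(Y)-\Psi_2(Y')\|\le C\sqrt q\,\Delta\le L\|Y-Y'\|_F,\qquad L=C/\sqrt{np}.
\]

For a unit vector $u$, the function $f_u(Y)=\inf_{Y'\in\cG}\{u^T\Psi_2(Y')u+L\|Y-Y'\|_F\}$ is $L$-Lipschitz and equals $u^T\Psi_2(Y)u$ on $\cG$. By orthogonal invariance its mean $\mu$ does not depend on $u$. Concentration and a union bound over $\mathcal N$ show that, outside an event of probability $\Pr(Y\notin\cG)+2e^{-t}$, we have $\|\Psi_2-\mu I\|\le C\sqrt{(q+t)/(np)}$. Because $\det\Psi_2=1$, it follows that
\begin{equation}\label{eq:rate2}
 \|\Psi_2-I\|\le2\|\Psi_2-\mu I\|\le C\sqrt{(q+t)/(np)}.
\end{equation}
If $n\ge n_0$ and $t\le cnq$, with $n_0$ large and $c$ small, the right-hand side is at most $1/2$. The order constraints are then inactive. As $F_Y$ is invariant under $(\Psi_1,\Psi_2)\mapsto(\kappa\Psi_1,\Psi_2/\kappa)$, the minimizer is a critical point of $F_Y$ and so gives the MLE. Outside a further event of probability $2e^{-t}$, \eqref{eq:profile} and \eqref{eq:G1} yield
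\[
 \|\Psi_1^{-1}-I\|\le\Bigl\|\frac1{nq}\sum_sY_sY_s^T-I\Bigr\|+9\|\Psi_2-I\|\le C\sqrt{(p+t)/(nq)}.
\]
The spectra of $\Psi_1$ and $\Psi_2$ are bounded above and below, so these estimates carry over to the logarithms. Finally, $\Pr(Y\notin\cG)\le Ce^{-t}$ by Lemma~\ref{lem:G}.
\end{proof}

\section{Structure of the penalized estimator}\label{sec:penalized}

In this section and the next, $n$ is fixed. By \eqref{eq:above} we have $1/n<p/q<n$. The present section is deterministic.

\begin{definition}
Let $M\ge100$. A pair $(Y,\lambda)$ is \emph{$M$-tame} if $Y\in\cG$, $0<\lambda\le1/M$, and $\|\Psi_i(Y,\lambda)\|\le M$ for $i=1,2$.
\end{definition}

For a tame pair, \eqref{eq:score} and \eqref{eq:G1} give
\begin{equation}\label{eq:tame}
 (10M)^{-1}I\preceq\Psi_i\preceq MI.
\end{equation}

\subsection{The bulk of the spectrum}

Only a small proportion of the eigenvalues can be near the lower bound in \eqref{eq:tame}.

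\begin{lemma}\label{lem:bulk}
If $(Y,\lambda)$ is $M$-tame, then $\tr\bigl((M\Psi_2)^{-1}\bigr)\le Cq/\log\log M$.
\end{lemma}

\begin{proof}
For $x,y\in(0,1]$, let $e^{\alpha(x)}$ be the $\lceil xp\rceil$-th largest eigenvalue of $\Psi_1$, and $e^{\beta(y)}$ the $\lceil yq\rceil$-th largest eigenvalue of $\Psi_2$. Apply \eqref{eq:G2} to the corresponding leading eigenspaces. For admissible $(x,y)$, using \eqref{eq:score} in the last step,
\[
 \theta^2xy\,e^{\alpha(x)+\beta(y)}\le\frac1{npq}\sum_s\tr(\Psi_1Y_s\Psi_2Y_s^T)\le1.
\]
Put $\kappa=\delta/(1+\delta)$ and $h(t)=t-\kappa\min(t,1-t)$. The pair $(1-t,h(t))$ is admissible for $0<t<1$. Taking logarithms and integrating over $t$ gives $\int\alpha+\int\beta\circ h\le C$, with integrals over $(0,1)$. On the other hand, the minimum of $F_Y^\lambda$ is at most $F_Y^\lambda(I,I)\le11$, so that
\begin{equation}\label{eq:logdet}
 \textstyle\int\alpha+\int\beta\ge-11.
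\end{equation}
Let $y_0=h(1/2)$ and $\nu=\beta(y_0)$. Subtracting and changing variables, we find
\[
 C\ge\int(\beta\circ h-\beta)=\frac\kappa{1-\kappa}\int_0^{y_0}(\beta-\nu)+\frac\kappa{1+\kappa}\int_{y_0}^1(\nu-\beta).
\]
Since $\beta$ is nonincreasing, this shows $\int|\beta-\nu|\le C$.

We claim that $e^{-\nu}\le CM/\log M$. We may assume $\nu\le0$. Then the proportion of eigenvalues of $\Psi_2$ above $\sqrt M$ is at most $C/\log M$. By \eqref{eq:logdet}, Jensen's inequality and \eqref{eq:trace},
\[
 ce^{-\nu}\le e^{\int\alpha}\le\tr\Psi_1/p=\tr\Psi_2/q\le\sqrt M+CM/\log M,
\]
which proves the claim. Apart from a proportion $C/\log\log M$, the eigenvalues of $\Psi_2^{-1}$ are at most $e^{-\nu}\sqrt{\log M}\le CM/\sqrt{\log M}$. The remaining ones are at most $10M$.
\end{proof}

\subsection{Changing one row}

For an integer $K$, let $\cB_K$ be the set of $nK\times nK$ matrices $B=(B_1,\dots,B_n)$, with blocks $B_s\in\R^{nK\times K}$, such that
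\begin{equation}\label{eq:BK}
 \|B\|\le1,\qquad\sum_sB_s^TB_s\succeq(n-q/p)I_K.
\end{equation}
The following lemma is the central step of the paper. It extracts from the scaling of the data an approximate linear relation of bounded rank. It is essential that $C_1$ does not depend on $M$, and that $\Psi_2'$ belongs to the second data set.

\begin{lemma}\label{lem:row}
There is a constant $C_1$, and for every $M\ge100$ there are integers $K$ and $q_0$, such that the following holds for $q\ge q_0$. Let $(Y,\lambda)$ and $(Y',\lambda')$ be $M$-tame, with minimizers $\Psi$ and $\Psi'$. Suppose that $Y_s$ and $Y_s'$ agree outside their first rows for all $s$, that $|\lambda-\lambda'|\le1/(Mq)$, and that $(\Psi_1)_{11}\ge M/2$. Then there exist $B\in\cB_K$ and $X\in\R^{K\times p}$ with
\begin{equation}\label{eq:relation}
 \|X\|\le1,\qquad\|Xe_1\|^2\ge\tfrac12,\qquad
 \Bigl\|\Bigl(\sum_sB_sXY_s\Bigr)D^{-1}\Bigr\|_F\le C_1\sqrt q,
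\end{equation}
where $D=(M\Psi_2')^{-1/2}$.
\end{lemma}

\begin{proof}
Write $\Psi_i=G_i^TG_i$ and $\Psi_i'=G_i'^TG_i'$ with
\[
 G_1=\begin{pmatrix}*&*\\0&H\end{pmatrix},\qquad G_1'=\begin{pmatrix}*&*\\0&H'\end{pmatrix},
\]
where $H,H'$ are of size $p-1$. We are free to multiply $H,H',G_2,G_2'$ on the left by orthogonal matrices. By the singular value decomposition, we may thus assume
\[
 H'=\diag(e^{a_2/2},\dots,e^{a_p/2})H,\qquad G_2'=e^{-b/2}G_2,\qquad b=\diag(b_j).
\]
Define $Z_s,w_{ij}$ by \eqref{eq:weights}, and put $u_i=(G_1G_1^T)_{ii}$ and $v_j=(G_2G_2^T)_{jj}$. Primed quantities refer to the second data set. Rows $2,\dots,p$ of $G_1Y_s$ do not involve the first row of $Y_s$. Hence, for $i\ge2$ and all $j$,
\[
 w_{ij}'=e^{a_i-b_j}w_{ij},\qquad u_i'=e^{a_i}u_i,\qquad v_j'=e^{-b_j}v_j.
\]
By \eqref{eq:tame}, all of $u_i,u_i',v_j,v_j'$ lie in $[(10M)^{-1},M]$, and so $|a_i|,|b_j|\le\log(10M^2)$. The equations \eqref{eq:score} read
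\begin{equation}\label{eq:balanced}
 \frac1{nq}\sum_sZ_sZ_s^T=I-\lambda G_1G_1^T,\qquad\frac1{np}\sum_sZ_s^TZ_s=I-\lambda G_2G_2^T.
\end{equation}
In particular, $\sum_jw_{ij}=(1-\lambda u_i)/p$ and $\sum_iw_{ij}=(1-\lambda v_j)/q$.

\smallskip\emph{Step 1: an energy inequality.}
Let $f$ be nondecreasing with $f(0)=0$, and let $\|f\|$ be the maximum of $|f|$ over the points $a_i$ and $b_j$. The row and column sums give
\begin{multline*}
 \sum_{i\ge2,\,j}(w_{ij}'-w_{ij})\bigl(f(a_i)-f(b_j)\bigr)\\
 =\sum_{i\ge2}f(a_i)\frac{\lambda u_i-\lambda'u_i'}p-\sum_jf(b_j)\Bigl(\frac{\lambda v_j-\lambda'v_j'}q+w_{1j}-w_{1j}'\Bigr).
\end{multline*}
Replacing $\lambda'$ by $\lambda$ on the right costs at most $2\|f\|/q$. The terms with $w_{1j}$ and $w_{1j}'$ contribute at most $2\|f\|/p$, and $f(a_i)(u_i-u_i')\le0$. Therefore
\begin{equation}\label{eq:energy}
 \sum_{i\ge2,\,j}(w_{ij}'-w_{ij})\bigl(f(a_i)-f(b_j)\bigr)+\frac\lambda q\sum_jf(b_j)(v_j-v_j')\le\frac{C\|f\|}q.
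\end{equation}
Every term on the left is nonnegative, and $C$ depends only on $n$.

\smallskip\emph{Step 2: few of the $a_i$ are below $-1$.}
Take $f(x)=x$ in \eqref{eq:energy}, and set $a_1=0$. Since the $a_i$ and $b_j$ are bounded in terms of $M$, and $\sum_jw_{1j}\le1/p$, we obtain $\sum_{i,j}w_{ij}(a_i-b_j)^2\le C_M/q$. By Lemma~\ref{lem:poincare} there is a $\mu$ with $|\mu|\le\log(10M^2)$ and
\[
 \sum_i(a_i-\mu)^2+\sum_j(b_j-\mu)^2\le C_M.
\]
By \eqref{eq:trace}, the $u_i$ and the $v_j$ have a common average $\tau\ge(10M)^{-1}$. The averages of the $u_i'$ and of the $v_j'$ are then within $C_Mq^{-1/2}$ of $e^\mu\tau$ and $e^{-\mu}\tau$, respectively. These two averages also coincide, so $|\mu|\le1/2$ once $q\ge q_0(M)$. Consequently fewer than $K=K(M)$ indices satisfy $a_i<-1$. We enlarge $q_0$ so that $K\le p$.

\smallskip\emph{Step 3: localization.}
Now take $f=-\chi$ with $\chi(x)=\max(1-e^{x+1},0)$, so that $\|f\|\le1$. Since $|\chi(x)-\chi(y)|\le e\,|e^x-e^y|$, we have
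\[
 (w_{ij}'-w_{ij})\bigl(f(a_i)-f(b_j)\bigr)\ge e^{-1}w_{ij}e^{-b_j}\bigl(\chi(a_i)-\chi(b_j)\bigr)^2.
\]
Also $f(b_j)(v_j-v_j')=v_je^{-b_j}\chi(b_j)(1-e^{b_j})\ge v_je^{-b_j}\chi(b_j)^2$. For the first row we use that $e^{-x}(1-\chi(x))^2\le e$ for all $x$. Define
\[
 T_1=\diag\bigl(1,\chi(a_2),\dots,\chi(a_p)\bigr),\qquad T_2=\diag\bigl(\chi(b_1),\dots,\chi(b_q)\bigr),
\]
and let $\mathbf Z\in\R^{np\times q}$ be obtained by stacking the matrices $Z_s/\sqrt{np}$. Then \eqref{eq:energy} gives
\begin{equation}\label{eq:local}
 \bigl\|\bigl((I_n\otimes T_1)\mathbf Z-\mathbf ZT_2\bigr)e^{-b/2}\bigr\|_F^2+\lambda\sum_jv_je^{-b_j}\chi(b_j)^2\le C,
\end{equation}
where $C$ again depends only on $n$.

By \eqref{eq:balanced}, $\mathbf Z^T\mathbf Z=I-\lambda G_2G_2^T$. Thus $A=(I-\mathbf Z\mathbf Z^T)^{1/2}$ is a well-defined contraction, and
\[
 \mathbf Z^TA^2\mathbf Z=\mathbf Z^T\mathbf Z(I-\mathbf Z^T\mathbf Z)\preceq\lambda G_2G_2^T.
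\]
So $\|A\mathbf ZT_2e^{-b/2}\|_F^2$ is at most the second term in \eqref{eq:local}. We conclude that
\begin{equation}\label{eq:local2}
 \|A(I_n\otimes T_1)\mathbf Ze^{-b/2}\|_F\le C.
\end{equation}

\smallskip\emph{Step 4: definition of $B$ and $X$.}
By Step 2, $T_1$ has at most $K$ nonzero entries. Let $J\in\R^{p\times K}$ consist of $K$ distinct coordinate vectors such that $JJ^TT_1=T_1$. Put
\[
 X=M^{-1/2}J^TT_1G_1,\qquad B=\bigl((I_n\otimes J)^TA^2(I_n\otimes J)\bigr)^{1/2}.
\]
Then $\|X\|\le1$ and $\|Xe_1\|^2=(\Psi_1)_{11}/M\ge1/2$. Moreover $\|B\|\le1$, and summing the diagonal blocks of $B^2$ gives, by \eqref{eq:balanced},
\[
 \sum_sB_s^TB_s=J^T\Bigl(nI-\frac1{np}\sum_sZ_sZ_s^T\Bigr)J\succeq(n-q/p)I.
\]
Finally, $T_1Z_se^{-b/2}=\sqrt M\,JXY_sG_2'^T$, and $\|B\xi\|=\|A(I_n\otimes J)\xi\|$ for every vector $\xi$. Hence the left-hand side of \eqref{eq:local2} equals $(np)^{-1/2}\|(\sum_sB_sXY_s)D^{-1}\|_F$. This proves \eqref{eq:relation}.
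\end{proof}

\section{Samples of fixed size}\label{sec:fixed}

\subsection{Smallest singular values}

Let $\gamma=\eps/(8\sqrt n)$. Consider an $n$-tuple $Y$ of matrices with $q$ columns and any number of rows. We call it \emph{$K$-injective} if
\[
 \Bigl\|\sum_sB_sXY_s\Bigr\|_F\ge\gamma\sqrt q\,\|X\|_F
\]
for all $B\in\cB_K$ and all matrices $X$ with $K$ rows. Here $\cB_K$ is always the set \eqref{eq:BK} for the given $p$ and $q$. We call $Y$ \emph{$K$-extendable} if appending an independent standard Gaussian row to each $Y_s$ produces a $K$-injective tuple with probability at least $1/2$. Both properties are preserved under deleting rows and under orthogonal transformations of the rows. The second implies the first.

\begin{lemma}\label{lem:injective}
The data $Y$ are $K$-extendable with probability at least $1-C_Ke^{-c_Kq}$.
\end{lemma}

The reason is that \eqref{eq:BK} places the smallest singular value of $X\mapsto\sum_sB_sXY_s$ asymptotically above $\sqrt{nq-q^2/p}-\sqrt p$, a number that is positive precisely when $\rho>1$. Bounds of this form go back to Haagerup and Thorbj{\o}rnsen \cite{ht}. In the appendix we deduce the lemma from \cite{bbvh}.

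\subsection{A small ball estimate}

Write $Y=(z;Y^-)$, where $z=(z_1,\dots,z_n)\in\R^{nq}$ collects the first rows and $Y^-$ the other rows. If $D$ is small on most of $\R^q$, then \eqref{eq:relation} is a severe constraint on $z$. The point of the next lemma is that $\eta$ does not depend on $K$.

\begin{lemma}\label{lem:small}
For every $L>0$ there is an $\eta>0$ such that the following holds for all $K$. Fix a $K$-extendable tuple $Y^-$ with $p-1$ rows, and a positive definite matrix $D$ with $\|D\|^2\le10$ and $\|D\|_F^2\le\eta q$. Let $z$ be standard Gaussian. Then the probability that $Y=(z;Y^-)$ lies in $\cG$ and satisfies \eqref{eq:relation} for some $B\in\cB_K$ and some $X$ is at most $C_{K,L}\,e^{-Lq}$.
\end{lemma}

\begin{proof}
We may assume $\sum_sY_s^-(Y_s^-)^T\preceq9nq\,I$, since otherwise the event is empty. Let $\zeta>0$ be a small number that is chosen below, independently of $K$.

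For the moment, fix $B\in\cB_K$ and $x\in\R^K$ with $1/2\le\|x\|^2\le1$. Define linear maps into $\R^{nK\times q}$ by
\[
 \cM X^-=\frac1{3\sqrt{nq}}\sum_sB_sX^-Y_s^-,\qquad\mathcal Ez=\sum_sB_sx\,z_s^T,\qquad\cD E=ED,
\]
where $X^-\in\R^{K\times(p-1)}$ and $E\in\R^{nK\times q}$. The maps $\cM$ and $\mathcal E$ are contractions. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the range of $\cM$. Put $\cJ=\Pi\mathcal E$ and $S=\cJ^*\cJ$.

\smallskip\emph{The matrix $S$ has many large eigenvalues.}
If $(z;Y^-)$ is $K$-injective, then
\[
 \|\cJ z\|_F=\min_{X:\,Xe_1=x}\Bigl\|\sum_sB_sXY_s\Bigr\|_F\ge\gamma\sqrt{q/2}.
\]
Hence $\tr S=\E\|\cJ z\|_F^2\ge\gamma^2q/4$. The $nq$ eigenvalues of $S$ lie in $[0,1]$, so at least $\gamma^2q/8$ of them are at least $\gamma^2/(8n)$.

\smallskip\emph{The map $\cD\cJ$ is small.}
As $Y^-$ is $K$-injective, we have $\|\Pi-(I-\cM\cM^*)^k\|\le\omega^k$ for all $k$, where $\omega=1-\gamma^2/(9n)$. The map $\cM\cM^*$ is a linear combination of maps $E\mapsto B_sB_t^TE\,(Y_t^-)^TY_s^-$. So the columns of $(I-\cM\cM^*)^k\mathcal Ez$ lie in the span $\mathcal V$ of the vectors
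\[
 B_{s_1}B_{t_1}^T\cdots B_{s_j}B_{t_j}^TB_sx,\qquad0\le j\le k.
\]
This space does not depend on $z$, and its dimension is at most $n(n^2+1)^k$. The restriction of $\cD$ to matrices with columns in $\mathcal V$ has squared Frobenius norm $\dim\mathcal V\cdot\|D\|_F^2$. It follows that
\[
 \|\cD\cJ\|_F^2\le2n(n^2+1)^k\eta q+20n\,\omega^{2k}q.
\]
Given $\zeta$, choose first $k$ and then $\eta$ so that this is at most $\zeta^2\gamma^2q/16$. Neither choice involves $K$. Then $\cJ^*\cD=(\cD\cJ)^*$ has at most $\gamma^2q/16$ singular values above $\zeta$.

\smallskip\emph{The probability for fixed $(B,x)$.}
Intersect the span of the eigenvectors of $S$ with eigenvalue at least $\gamma^2/(8n)$ with the orthogonal complement of the left singular vectors of $\cJ^*\cD$ with singular value above $\zeta$. This gives a subspace $W\subseteq\R^{nq}$, independent of $z$, of dimension $N\ge\gamma^2q/16$. Suppose that for some $X$ with $Xe_1=x$,
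\begin{equation}\label{eq:approx}
 \sum_sB_sXY_s=ED+E',\qquad\|E\|_F\le C_1\sqrt q,\quad\|E'\|_F\le\zeta\sqrt q.
\end{equation}
Applying $\cJ^*=\mathcal E^*\Pi$ gives $Sz=\cJ^*\cD E+\cJ^*E'$, and so $\|P_WSz\|\le(C_1+1)\zeta\sqrt q$. The vector $P_WSz$ is centered Gaussian in $W$ with covariance at least $(\gamma^2/(8n))^2I$. By \eqref{eq:smallball}, the probability of \eqref{eq:approx} is at most $(C\zeta)^N$. We fix $\zeta$ so small that this is at most $e^{-Lq}$.

\smallskip
It remains to let $(B,x)$ vary. Choose a net of such pairs with mesh $\zeta/(3\sqrt n(\sqrt K+1))$ in each component. Its size is bounded in terms of $n$, $K$ and $\zeta$. Suppose $Y\in\cG$ satisfies \eqref{eq:relation}, and replace $B$ and the first column of $X$ by a nearest point of the net. By \eqref{eq:G1} and $\|X\|_F\le\sqrt K$, this changes $\sum_sB_sXY_s$ by at most $\zeta\sqrt q$ in Frobenius norm. Thus \eqref{eq:approx} holds at a point of the net, and a union bound finishes the proof.
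\end{proof}

\subsection{Removing the penalty}

\begin{proposition}\label{prop:fixed}
There are constants $M,C,c>0$, depending only on $n$ and $\eps$, such that with probability at least $1-Ce^{-cq}$ the likelihood equations have a solution that satisfies \eqref{eq:tame}.
\end{proposition}

\begin{proof}
The constants are chosen in the following order. Set $L=1+n\log9$ and take $\eta$ from Lemma~\ref{lem:small}. Choose $M\ge100$ so large that the bound in Lemma~\ref{lem:bulk} is at most $\eta q$. Take $K$ and $q_0$ from Lemma~\ref{lem:row}. By enlarging $C$, we may assume $q\ge q_0$.

For a unit vector $u\in\R^p$, let $\mathcal A_u$ be the event that $Y$ is $K$-extendable and that, for some $\lambda$, the pair $(Y,\lambda)$ is $M$-tame with $u^T\Psi_1(Y,\lambda)u\ge M/2$. By orthogonal invariance, $\Pr(\mathcal A_u)=\Pr(\mathcal A_{e_1})$. Divide $(0,1/M]$ into $q$ intervals of equal length. Fix one interval $\Lambda$ and fix $Y^-$. Consider the set of those $z$ for which $(z;Y^-)$ belongs to $\mathcal A_{e_1}$ by virtue of some $\lambda\in\Lambda$.

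If this set is nonempty, then $Y^-$ is $K$-extendable. Pick one element $z'$, with its $\lambda'\in\Lambda$, and put
\[
 D=\bigl(M\Psi_2((z';Y^-),\lambda')\bigr)^{-1/2}.
\]
Then $\|D\|^2\le10$ by \eqref{eq:tame}, and $\|D\|_F^2\le\eta q$ by Lemma~\ref{lem:bulk}. By Lemma~\ref{lem:row}, every $z$ in the set satisfies \eqref{eq:relation} with this same $D$. By Lemma~\ref{lem:small}, the set has Gaussian measure at most $Ce^{-Lq}$. Summing over $\Lambda$ and integrating over $Y^-$ gives $\Pr(\mathcal A_u)\le Cqe^{-Lq}$.

Since $|\mathcal N|\le9^p\le9^{nq}$, the union of the $\mathcal A_u$ over $u\in\mathcal N$ has probability at most $Cqe^{-q}$. Together with Lemmas~\ref{lem:G} and~\ref{lem:injective}, this shows the following. Outside an event of probability $Ce^{-cq}$, we have $Y\in\cG$, and no $M$-tame pair $(Y,\lambda)$ has $\|\Psi_1(Y,\lambda)\|=M$. Applying the argument to the transposed data gives the same statement for $\Psi_2$.

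For such $Y$, consider the continuous function $\lambda\mapsto\max_i\|\Psi_i(Y,\lambda)\|$. It is at most $1/\lambda$. If it took the value $M$ at some $\lambda$, then $\lambda\le1/M$ and $(Y,\lambda)$ would be $M$-tame, which we have excluded. So it stays below $M$ for all $\lambda>0$, and \eqref{eq:tame} holds for all $\lambda\le1/M$. Any subsequential limit as $\lambda\to0$ satisfies \eqref{eq:tame} and solves \eqref{eq:score} with $\lambda=0$.
\end{proof}

\section{Samples at or below the threshold}\label{sec:below}

We now drop assumption \eqref{eq:above}. To prove divergence, we test the data against coefficient matrices obtained by repeated castling, the operation used in \cite{dmw}. Put $r_0=\infty$ and $r_{k+1}=n-1/r_k$. For $n\ge2$, this sequence decreases strictly to the root $r_*\ge1$ of $r+1/r=n$. For $n=1$ we only use $k=0$ below.

\begin{lemma}\label{lem:castling}
For each $k\ge0$ there are matrices $B_1,\dots,B_n$, depending only on $n$ and $k$, with
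\begin{equation}\label{eq:castling}
 \sum_sB_sB_s^T=I,\qquad\sum_sB_s^TB_s=r_{k+1}I,
\end{equation}
and with the following property. Let $\sigma_k(Y)=\min_{\|X\|_F=1}\|\sum_sB_sXY_s\|_F$. Then every solution of the likelihood equations satisfies
\[
 \|\Psi_1\|\,\|\Psi_2\|\,\sigma_k(Y)^2\ge nq\Bigl(1-\frac p{q\,r_k}\Bigr).
\]
\end{lemma}

\begin{proof}
For $k=0$ take $B_s=e_s\in\R^{n\times1}$. For $k\ge1$, let $A_1,\dots,A_n$ be the matrices from the previous step. The matrix $r_k^{-1/2}(A_1^T,\dots,A_n^T)$ has orthonormal rows. Let $(B_1,\dots,B_n)$ consist of the rows that complete it to an orthogonal matrix. Then $\sum_sB_sB_s^T=I$ and $B_s^TB_s=I-A_sA_s^T/r_k$, which gives \eqref{eq:castling}.

For a solution $\Psi_i=G_i^TG_i$, the scaled data satisfy $\sum_sZ_sZ_s^T=nq\,I$ and $\sum_sZ_s^TZ_s=np\,I$. The second identity implies $\|\sum_sA_s^TXZ_s\|_F^2\le np\sum_s\|A_s^TX\|_F^2=np\|X\|_F^2$. Hence
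\[
 \Bigl\|\sum_sB_sXZ_s\Bigr\|_F^2=\sum_s\|XZ_s\|_F^2-\frac1{r_k}\Bigl\|\sum_sA_s^TXZ_s\Bigr\|_F^2\ge\Bigl(nq-\frac{np}{r_k}\Bigr)\|X\|_F^2,
\]
where the subtracted terms are absent for $k=0$. The claim now follows from the identity $(\sum_sB_sXY_s)G_2^T=\sum_sB_s(XG_1^{-1})Z_s$.
\end{proof}

For Gaussian data, $\sigma_k$ is small. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:mp}
Fix $n$ and $k$, and let $q\to\infty$ with $p/q\to r\in[1,\infty)$. Then
\[
 \sigma_k(Y)/\sqrt q\le\max(\sqrt{r_{k+1}}-\sqrt r,\,0)+o_P(1).
\]
\end{lemma}

\begin{proposition}\label{prop:below}
Let $p\ge q$, $p\to\infty$ and $\limsup\rho\le1$. For every $R$, the probability that the likelihood equations have a solution with $\|\Psi_1\|\,\|\Psi_2\|\le R$ tends to zero.
\end{proposition}

\begin{proof}
By passing to subsequences, we may assume $p/q\to r\in[1,\infty]$.

If $r=\infty$, then $\limsup nq/p\le1$. By the Marchenko--Pastur law \cite{bs}, the smallest eigenvalue $\sigma_0(Y)^2$ of $\sum_sY_sY_s^T$ is $o_P(nq)$. Lemma~\ref{lem:castling} with $k=0$ gives the claim.

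If $r<\infty$, then $n$ is bounded and we may take it to be constant, with $n\le r+1/r$. If $n=1$ or $r>r_*$, there is a $k\ge0$ with $r_{k+1}\le r<r_k$. Then $\sigma_k(Y)^2=o_P(q)$ by Lemma~\ref{lem:mp}, and Lemma~\ref{lem:castling} again gives the claim. The remaining case is $r=r_*$. Here, for every $k$,
\[
 0<\sqrt{r_{k+1}}-\sqrt r\le r_{k+1}-r=\frac1r-\frac1{r_k}\le1-\frac r{r_k}.
\]
The two lemmas show that every solution has $\|\Psi_1\|\,\|\Psi_2\|\ge n(1-r/r_k)^{-1}-o_P(1)$. Since $r_k\to r$, the leading term exceeds $R$ for a large fixed $k$.
\end{proof}

\section{Conclusion}

We have determined the sample sizes at which the Kronecker MLE approximates the true covariance matrix within a constant factor in all directions. Once the sample size exceeds $m_1/m_2+m_2/m_1$ by a fixed proportion, the estimator attains the optimal rates. Otherwise its error grows without bound. In particular, the exceptional cases of Proposition~\ref{prop:dm}, in which an MLE exists although $\rho\le1$, do not lead to accurate estimates in high dimensions.

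The constants in Theorem~\ref{thm:main}(i) are far too large for numerical use, because Lemma~\ref{lem:bulk} gains only a factor $\log\log M$. Their true dependence on $\eps$ remains open. It would also be interesting to know whether $n\prod_am_a\ge(1+\eps)\sum_am_a^2$ is the corresponding condition for tensors with three or more modes.

\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Since $p\le nq$ and $q\le np$, \eqref{eq:G1} fails with probability at most $4e^{-n\min(p,q)/2}$. Fix dimensions $k=xp$ and $l=yq$ with $(x,y)$ admissible. Then $\max(x,y)\ge1/3$, so that $\min(x,y)\le3xy$ and $kl\ge\min(p,q)/3$. Moreover,
\[
 k(p-k)+l(q-l)\le(1+\delta)(p^2+q^2)xy\le\frac{1+\delta}{1+\eps}\,nkl.
\]
By a theorem of Szarek \cite{szarek}, the $k$-dimensional subspaces of $\R^p$ admit a $\theta$-net for the metric $\|P_U-P_{U'}\|$ of size at most $(C_0/\theta)^{k(p-k)}$, for $0<\theta\le1$ and an absolute constant $C_0\ge1$. Take such nets for $U$ and $V$, and let $U',V'$ be nearest points. Under \eqref{eq:G1},
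\[
 \sum_s\|(P_U-P_{U'})Y_sP_V\|_F^2\le\theta^2\min(18knq,\,9lnp)\le54\,\theta^2nkl,
\]
and the same bound holds for $\sum_s\|P_{U'}Y_s(P_V-P_{V'})\|_F^2$. So if \eqref{eq:G2} fails for $(U,V)$, then $\sum_s\|P_{U'}Y_sP_{V'}\|_F^2\le(16\theta)^2nkl$. By \eqref{eq:smallball}, this occurs for some pair of net points with probability at most
\[
 \bigl(32\,\theta\,(C_0/\theta)^{(1+\delta)/(1+\eps)}\bigr)^{nkl}\le e^{-nkl},
\]
if $\theta$ is small in terms of $\eps$. The sum of these bounds over all admissible dimensions is at most $e^{-n\min(p,q)/6}\sum_{k,l\ge1}e^{-kl/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
View $(w_{ij})$ as edge weights of a bipartite graph. Give each row vertex mass $\pi=1/p$ and each column vertex mass $\pi=1/q$. By \eqref{eq:G1}, the total weight at a vertex is at most $9R^4$ times its mass. This gives the upper bound.

Consider a vertex set consisting of rows $I$ and columns $J$, with masses $x$ and $y$ such that $0<x+y\le1$. By symmetry, suppose $x\ge y$. Then $(x,1-y)$ is admissible. Apply \eqref{eq:G2} to the span of the rows of $G_1$ indexed by $I$ and the span of the rows of $G_2$ not indexed by $J$. These two submatrices have all singular values at least $1/R$, so
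\[
 \sum_{i\in I,\,j\notin J}w_{ij}\ge R^{-4}\theta^2x(1-y)\ge h\,(x+y),\qquad h=R^{-4}\theta^2/4.
\]
Let $\mu$ be a $\pi$-median of the function $(a,b)$ on the vertices, and let $f$ be the positive or the negative part of $(a-\mu,b-\mu)$. The support of $f$ has mass at most $1$. Integrating the last bound over the level sets of $f^2$, and applying Cauchy--Schwarz, yields
\[
 h|f|^2\le\sum_{i,j}w_{ij}|f_i^2-f_j^2|\le\Bigl(\sum_{i,j}w_{ij}(a_i-b_j)^2\Bigr)^{1/2}\bigl(18R^4|f|^2\bigr)^{1/2}.
\]
Adding the resulting bounds on $|f|^2$ for the two parts proves the lower bound.
\end{proof}

For Lemma~\ref{lem:injective} we use the following result.

\begin{theorem}[{Bandeira, Boedihardjo and van Handel \cite[Theorem 2.1]{bbvh}}]\label{thm:bbvh}
Let $H=H_0+\sum_ig_iH_i$, with self-adjoint $N\times N$ matrices $H_i$ and i.i.d.\ standard normal $g_i$. Let $H_{\rm free}=H_0\otimes1+\sum_iH_i\otimes s_i$ for a free semicircular family $(s_i)$. Put $\sigma^2=\|\sum_{i\ge1}H_i^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $H$. With probability at least $1-e^{-t^2}$, every eigenvalue of $H$ lies within
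\[
 C\bigl\{(v\sigma)^{1/2}(\log N)^{3/4}+vt\bigr\}
\]
of the spectrum of $H_{\rm free}$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:injective}]
By Markov's inequality, it suffices to show that a standard Gaussian tuple $Y$ with $p+1$ rows is $K$-injective with probability at least $1-C_Ke^{-c_Kq}$. We may assume that $q$ is large. Fix $B\in\cB_K$, and let $W=\sum_ig_iA_i$ be the matrix of $X\mapsto\sum_sB_sXY_s$, where the $g_i$ are the entries of $Y$. By \eqref{eq:BK},
\[
 (nq-q^2/p)I\preceq\sum_iA_i^TA_i\preceq nq\,I,\qquad\sum_iA_iA_i^T\preceq(p+1)I.
\]
Realize $s_i=l_i+l_i^*$ by creation operators on the full Fock space, so that $l_i^*l_j=\delta_{ij}$. Then $\sum_iA_i\otimes l_i$ is bounded below by $\sqrt{nq-q^2/p}$, while $\sum_iA_i\otimes l_i^*$ has norm at most $\sqrt{p+1}$. By \eqref{eq:above},
\[
 \sqrt{nq-q^2/p}-\sqrt p\ge\frac{nq-q^2/p-p}{2\sqrt{nq}}\ge8\gamma\sqrt q.
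\]
Hence $W_{\rm free}=\sum_iA_i\otimes s_i$ satisfies $W_{\rm free}^*W_{\rm free}\succeq\tau^2$ with $\tau=4\gamma\sqrt q$. Consider
\[
 H=\begin{pmatrix}0&W^T\\W&-\tau I\end{pmatrix}.
\]
By Schur complements, a real number $x\ne-\tau$ is in the spectrum of $H$ if and only if $x(x+\tau)$ is in the spectrum of $W^TW$. The same holds for the free versions. So $H_{\rm free}$ has no spectrum in $(-\tau,\tau/2]$.

For this $H$ we have $\sigma^2\le nq$, $v^2\le2\sum_s\|B_s\|_F^2\le2nK$ and $N\le C_Kq$. With $t=c_K\sqrt q$, the distance in Theorem~\ref{thm:bbvh} is at most $\tau/4$. Thus, outside an event of probability $e^{-c_K^2q}$, the matrix $H$ has no eigenvalue in $[0,\tau/4]$. This implies $W^TW\succeq(\tau/2)^2I=4\gamma^2q\,I$.

Finally, take a union bound over a net of $\cB_K$ of mesh $\gamma/(3\sqrt n)$, whose size does not depend on $q$. On the event $\sum_sY_sY_s^T\preceq9nq\,I$, which fails with probability at most $2e^{-nq/2}$, passing to a nearest net point changes $W$ by at most $\gamma\sqrt q$ in operator norm.
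\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mp}]
Let $W=\sum_sB_s\otimes Y_s^T$, so that $\sigma_k(Y)^2$ is the smallest eigenvalue of $W^TW$. By \eqref{eq:castling}, $\E W^TW=r_{k+1}q\,I$ and $\E WW^T=p\,I$. Expand the expected normalized trace of $(W^TW/q)^j$ by Wick's formula. Each pairing contributes a bounded factor from the $B_s$ times its usual Gaussian weight, which is $O(1/q)$ for a crossing pairing. A noncrossing pairing is evaluated by successively removing adjacent pairs, and this uses only the two identities just given. The limiting moments are therefore the same as for a standard Gaussian $\lfloor r_{k+1}q\rfloor\times p$ matrix.

So the expected spectral distribution of $W^TW/q$ converges to a Marchenko--Pastur law \cite{bs}. Its support has smallest point $x_0^2$, where $x_0=\max(\sqrt{r_{k+1}}-\sqrt r,0)$. For any $\zeta>0$, the probability that $\sigma_k(Y)\le(x_0+\zeta)\sqrt q$ is thus bounded away from zero for large $q$. The function $\sigma_k$ is $1$-Lipschitz in $Y$. By Gaussian concentration, $\sigma_k(Y)\le(x_0+2\zeta)\sqrt q$ with probability tending to one.
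\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume $\eps\le1$. The MLE exists uniquely a.s.\ by Proposition~\ref{prop:dm}. Proposition~\ref{prop:large} covers $n\ge n_0$. For each of the finitely many $n<n_0$, Proposition~\ref{prop:fixed} gives a solution of the likelihood equations, and hence the MLE, with probability at least $1-Ce^{-cq}$. After rescaling to $\det\Psi_2=1$, \eqref{eq:tame} gives $d(\hat\Sigma_i,I)\le2\log(10M)$ for $i=1,2$. This is the asserted bound, because $\sqrt{p/(nq)}\ge\sqrt{q/(np)}\ge1/n_0$. Decreasing the constant in the condition $t\le cnq$ makes the failure probability at most $Ce^{-t}$.

(ii) If $d(\hat\Sigma,I)\le R$, then $\|\Psi_1\|\,\|\Psi_2\|=\|\hat\Sigma^{-1}\|\le e^R$. Apply Proposition~\ref{prop:below}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:iff} and~\ref{cor:three}]
If $\rho\ge1+\eps$, then $m_1\le nm_2$ and we may take $t=cm_1$ in Theorem~\ref{thm:main}(i). We have $d(\hat\Sigma,\Sigma)\le d(\hat\Sigma_1,\Sigma_1)+d(\hat\Sigma_2,\Sigma_2)$ and $m_1/(nm_2)\le1/\rho$. Hence $d(\hat\Sigma,\Sigma)\le C/\sqrt\rho$ with probability at least $1-Ce^{-cm_1}$. If instead $\liminf\rho\le1$, then part (ii) applies along a subsequence. For fixed $n$ and $m_1/m_2\to r$, the ratio $\rho$ tends to $n/(r+1/r)$. This proves Corollary~\ref{cor:iff}.

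If $2m_2\ge m_1\ge m_2$, then $2n/5\le\rho\le n/2$. So $\rho\ge6/5$ for $n\ge3$ and $\rho\le1$ for $n\le2$, which gives Corollary~\ref{cor:three}.
\end{proof}

\end{document}
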